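\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\J}{^{[\Gamma]}}
\newcommand{\fin}[1]{\mathcal{C}(#1)}

\title{Fixed points of the Clemens--Coskey jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clemens and Coskey attached a jump operator on Borel equivalence relations to each countable group $\Gamma$, and asked for which groups it is proper. We answer this for all locally finite groups, and hence for all elementary amenable groups and all linear groups: the jump is proper exactly when $\Z$ or some $\Z_p^{<\omega}$ is a section of $\Gamma$. The groups left undecided all contain an infinite finitely generated torsion subgroup. For continuous reducibility we answer the question for every countable group, and the dividing line is a different one.
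\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility is the standard way to compare the difficulty of classification problems. Given equivalence relations $E$ and $R$ on Polish spaces, we write $E\leq_B R$ when some Borel map $f$ satisfies
\[ x\mathrel{E}y \iff f(x)\mathrel{R}f(y), \]
and $E\leq_c R$ when $f$ can be taken continuous. Many benchmarks in this ordering are obtained by iterating a jump operator \cite{FS,HKL}.

\begin{defn}
Let $E$ be an equivalence relation on $X$ and let $\Gamma$ be a countable group.
\begin{itemize}
\item For a nonempty countable set $I$, the \emph{power} $E^I$ relates $x,y\in X^I$ when $x(i)\mathrel{E}y(i)$ for all $i\in I$.
\item The \emph{Friedman--Stanley jump} $E^+$ relates $x,y\in X^\omega$ when they enumerate the same set of $E$-classes.
\item The \emph{$\Gamma$-jump} $E\J$ relates $x,y\in X^\Gamma$ when $\gamma x\mathrel{E^\Gamma}y$ for some $\gamma\in\Gamma$. Here $(\gamma x)(g)=x(\gamma^{-1}g)$.
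\end{itemize}
\end{defn}

By a \emph{fixed point} of a jump we mean a Borel equivalence relation with at least two classes which is Borel bireducible with its jump. A jump without fixed points is \emph{proper}. Friedman and Stanley \cite{FS} proved that their jump is proper. The $\Gamma$-jumps are due to Clemens and Coskey \cite{CC}, who used the $\Z$-jump to show that isomorphism of countable scattered linear orders becomes strictly harder as the rank grows. They have been studied further in \cite{Allison,Shani}. Whether the $\Gamma$-jump is proper depends on $\Gamma$, and this dependence is our subject.

\subsection{Preliminaries}

Spaces are nonempty and Polish. Equivalence relations and group actions are Borel, and groups are countable unless we say otherwise. We write $\Z_m$ for the cyclic group of order $m$. The letter $p$ denotes a prime, and $\Z_p^{<\omega}$ is the direct sum of infinitely many copies of $\Z_p$. A \emph{section} of a group is a quotient of one of its subgroups.

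Let a group $\Delta$ act on the domain of an equivalence relation $S$. We call $S$ \emph{invariant} if $x\mathrel{S}y$ implies $\delta x\mathrel{S}\delta y$ for all $\delta\in\Delta$. In that case
\[ x\mathrel{(S\vee\Delta)}y \iff (\exists\delta\in\Delta)\ \delta x\mathrel{S}y \]
defines an equivalence relation. For instance, $E\J=E^\Gamma\vee\Gamma$.

With $\Gamma$ understood, put
\[ R^{(0)}=R,\qquad R^{(n+1)}=\bigl((R^{(n)})^\omega\bigr)\J,\qquad R^{(\omega)}=\prod_{n\in\omega}R^{(n)}. \]
Let $\fin{R}$ be the class of equivalence relations that are Borel reducible to $R^{(n)}$ for some $n\in\omega$. The next lemma collects some elementary closure properties, close to those in \cite{CC}.

\begin{lem}\label{closure}
Let $R$ be an equivalence relation.
\begin{enumerate}
\item $\fin{R}$ is closed under powers, the $\Gamma$-jump, finite products and finite intersections.
\item $S\leq_B R^{(\omega)}$ if and only if $S$ is the intersection of a sequence of members of $\fin{R}$. The sequence may be taken decreasing.
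\item The relations Borel reducible to $R^{(\omega)}$ are closed under countable products and countable intersections.
\item If $S\in\fin{R}$ is invariant under an action of $\Gamma^m$, then $S\vee\Gamma^m\in\fin{R}$.
\end{enumerate}
\end{lem}

\begin{proof}
Powers and the $\Gamma$-jump preserve both $\leq_B$ and $\leq_c$. Constant sequences show that $S\leq_c S^\omega$ and $S\leq_c S\J$. In particular $R^{(n)}\leq_c R^{(n+1)}$.

$(1)$: Every power of $R^{(n)}$ reduces to $R^{(n+1)}$, and so does $(R^{(n)})\J$. An intersection reduces to the corresponding product by the diagonal map.

$(2)$: Suppose that $S=\bigcap_i S_i$ and that $f_i$ reduces $S_i$ to $R^{(n_i)}$. We may assume $n_0<n_1<\cdots$. Use $f_i$ on coordinate $n_i$ and constants on the other coordinates. Conversely, given a reduction of $S$ to $R^{(\omega)}$, pull back $\prod_{n\leq k}R^{(n)}$ for each $k$.

$(3)$: This follows from $(2)$.

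$(4)$: For $m=1$, the map $x\mapsto(g^{-1}x)_{g\in\Gamma}$ reduces $S\vee\Gamma$ to $S\J$. Indeed, by invariance, $\gamma x\mathrel{S}y$ holds if and only if $g^{-1}\gamma x\mathrel{S}g^{-1}y$ for all $g$. For larger $m$, the relation $S\vee\Gamma^{m-1}$ is invariant under the last factor, and we use induction.
\end{proof}

\subsection{The question of Clemens and Coskey}

Clemens and Coskey found a sufficient condition for each of the two possible behaviors.

\begin{thm}[Clemens and Coskey \cite{CC}]\label{known}
Let $\Gamma$ be a countable group.
\begin{enumerate}
\item If $\Z$ or some $\Z_p^{<\omega}$ is a section of $\Gamma$, then the $\Gamma$-jump is proper.
\item If $\Gamma$ has no infinite strictly descending chain of subgroups, then the $\Gamma$-jump is not proper.
\end{enumerate}
\end{thm}

They asked for which countable groups the jump is proper. Their two conditions leave a gap already among abelian groups, since neither applies to $\bigoplus_p\Z_p$ or to $\Q/\Z$. As far as we know, no group in the gap has been decided before.

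\begin{defn}\label{narrow}
A group is \emph{narrow} if
\begin{enumerate}
\item[(N1)] each of its finitely generated subgroups satisfies the descending chain condition on normal subgroups, and
\item[(N2)] no $\Z_p^{<\omega}$ is a section of it.
\end{enumerate}
\end{defn}

Every locally finite group satisfies (N1), and every group as in Theorem~\ref{known}(2) is narrow. Our main result is proved in Sections \ref{sec:groups}--\ref{sec:fixed}.

\begin{thm}\label{main}
If $\Gamma$ is narrow, then every Borel equivalence relation is Borel reducible to a fixed point of the $\Gamma$-jump.
\end{thm}

Thus the jumps of $\bigoplus_p\Z_p$ and $\Q/\Z$ are not proper. More generally, we obtain the following classification.

\begin{thm}\label{classification}
Suppose that $\Gamma$ either has an element of infinite order or satisfies \textup{(N1)}. Then the $\Gamma$-jump is proper if and only if $\Z$ or some $\Z_p^{<\omega}$ is a section of $\Gamma$. This applies to all countable groups that are locally finite, elementary amenable (in particular abelian or solvable), or linear over a field.
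\end{thm}

This falls short of all countable groups. We do not decide the torsion groups which satisfy (N2) but fail (N1). Each of them contains a counterexample to the general Burnside problem.

For continuous reductions we need no restriction on the group. In Section~\ref{sec:continuous} we prove:

\begin{thm}\label{continuous}
A countable group $\Gamma$ has an infinite strictly descending chain of subgroups if and only if no Borel equivalence relation $E$ with at least two classes satisfies $E\J\leq_c E$.
\end{thm}

So the condition in Theorem~\ref{known}(2) is exact for continuous reducibility. For the groups of Theorem~\ref{classification}, the condition in Theorem~\ref{known}(1) is exact for Borel reducibility.

The proof of Theorem~\ref{continuous} draws on work of Andrews and San Mauro \cite[Section 6]{AS} on the computable Friedman--Stanley jump of Clemens, Coskey, and Krakoff \cite{CCK}. They proceed in two steps. First they carry a single yes-or-no question up the tower of jumps, using reductions that take only two values up to equivalence. Then they ask countably many such questions on separate columns, which yields a reduction of equivalence relations. Section~\ref{sec:continuous} adapts their two-valued reductions to the $\Gamma$-jump. Sections \ref{sec:tests} and \ref{sec:fixed} have a similar two-step shape but treat a different question, namely whether a given symmetry of finite order fixes a given class. For narrow groups this question can always be answered at level $\omega$ of the tower, and as a result the tower stops growing by level $\omega\cdot 2$.

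\section{Descending chains rule out continuous fixed points}\label{sec:continuous}

The following notion is a topological version of the strong subset reductions of \cite{AS}. It is also related to the pairs of structures of Ash and Knight \cite{AK}.

\begin{defn}
A \emph{pair for $E$} is an ordered pair $(a,b)$ of $E$-inequivalent points. It \emph{codes} a set $A\subseteq 2^\omega$ if there is a continuous map $h$ with $h(z)\mathrel{E}a$ for $z\in A$ and $h(z)\mathrel{E}b$ for $z\notin A$. It codes a pointclass if it codes every subset of $2^\omega$ in that class.
\end{defn}

If $(a,b)$ codes $A$, then $(b,a)$ codes the complement of $A$. A continuous reduction sends a pair coding $A$ to a pair coding $A$. We write $\bS^0_0=\bP^0_0$ for the class of clopen sets, which every pair codes.

Successor levels need nothing from $\Gamma$ beyond its being infinite.

\begin{lem}\label{successor}
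Let $\Gamma$ be infinite and $\alpha<\omega_1$. If some pair for $E$ codes $\bS^0_\alpha$, then some pair for $E\J$ codes $\bS^0_{\alpha+1}$.
\end{lem}

\begin{proof}
We use the classical fact that, for $\beta\geq 1$, each $\bS^0_\beta$ subset of $2^\omega$ is a countable disjoint union of sets from $\bigcup_{\xi<\beta}\bP^0_\xi$. This is clear for $\beta=1$. For $\beta>1$, write the set as $\bigcup_n B_n$ with $B_n\in\bP^0_{\xi_n}$ and $1\leq\xi_0\leq\xi_1\leq\cdots<\beta$. Partition the $\bS^0_{\xi_n}$ set $2^\omega\smallsetminus\bigcup_{i<n}B_i$ by induction, and intersect the pieces with $B_n$.

Let $(a,b)$ code $\bP^0_\alpha$. Given $A\in\bS^0_{\alpha+1}$, write it as a disjoint union of $\bP^0_\alpha$ sets $A_g$ indexed by $g\in\Gamma$. Let $h_g$ witness that $(a,b)$ codes $A_g$, and put $h(z)=(h_g(z))_{g\in\Gamma}$.

If $z\in A$, then exactly one coordinate of $h(z)$ is equivalent to $a$ and the others are equivalent to $b$. All such points lie in one $E\J$-class. If $z\notin A$, then every coordinate is equivalent to $b$. These two classes are distinct and do not depend on $A$.
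\end{proof}

At a limit level we must combine infinitely many different pairs. A descending chain of subgroups makes this possible. Decreasing sequences of cosets with empty intersection play a similar role in Solecki's study of product groups \cite{Solecki}.

\begin{lem}\label{limit}
Suppose that $\Gamma$ has subgroups $H_0\supsetneq H_1\supsetneq\cdots$. Let $\lambda<\omega_1$ be a limit ordinal, and suppose that for each $\alpha<\lambda$ some pair for $E$ codes $\bS^0_\alpha$. Then some pair for $(E^\omega)\J$ codes $\bS^0_\lambda$.
\end{lem}

\begin{proof}
Every left coset of $H_n$ contains at least two left cosets of $H_{n+1}$. So there are uncountably many decreasing sequences $g_0H_0\supseteq g_1H_1\supseteq\cdots$. Each element of $\Gamma$ lies in the intersection of only one of them. Hence we can fix such a sequence with $\bigcap_n g_nH_n=\emptyset$.

Fix ordinals $1\leq\alpha_0<\alpha_1<\cdots$ with supremum $\lambda$, and pairs $(a_n,b_n)$ coding $\bS^0_{\alpha_n}$. For a sequence $C=(C_n)_n$ of subsets of $\Gamma$, define $y_C\in(X^\omega)^\Gamma$, where $X$ is the domain of $E$, by
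\[ y_C(g)(n)=\begin{cases}a_n&\text{if }g\in C_n,\\ b_n&\text{if }g\notin C_n.\end{cases} \]
The points $y_C$ and $y_D$ are $(E^\omega)\J$-equivalent exactly when a single $\gamma$ satisfies $\gamma C_n=D_n$ for all $n$. Let $a$ and $b$ be the points attached to $(H_n)_n$ and $(g_nH_n)_n$ respectively. They are inequivalent, since only the first sequence has nonempty intersection.

Let $A\in\bS^0_\lambda$, say $A=\bigcup_j B_j$ with $B_j\in\bP^0_{\xi_j}$ and $\xi_j<\lambda$. The sets $A_n=\bigcup\{B_j: j\leq n,\ \xi_j<\alpha_n\}$ are $\bD^0_{\alpha_n}$ and have union $A$. Let $k(z)$ be the least $k$ with $z\in A_k$, or $\infty$ if there is none, and put
\[ C_n(z)=g_{\min(n,k(z))}H_n. \]
If $k(z)=k$ is finite, then $C_n(z)=g_kH_n$ for every $n$, because $g_k\in g_nH_n$ when $n\leq k$. So $y_{C(z)}$ is equivalent to $a$. If $k(z)=\infty$, then $y_{C(z)}=b$.

For fixed $g$ and $n$, the set $\{z: g\in C_n(z)\}$ is a Boolean combination of $A_0,\dots,A_n$. So $(a_n,b_n)$ codes it, by some map $h_{g,n}$. The map given by $h(z)(g)(n)=h_{g,n}(z)$ is continuous, and $h(z)$ is coordinatewise $E$-equivalent to $y_{C(z)}$. Thus $(a,b)$ codes $A$.
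\end{proof}

To return from $(E^\omega)\J$ to $E$, we need to absorb the power.

\begin{lem}\label{absorb}
Let $\Gamma$ be infinite. If $E$ has at least two classes and $E\J\leq_c E$, then $E^\omega\leq_c E$.
\end{lem}

\begin{proof}
Let $f$ reduce $E\J$ to $E$ continuously, and let $\varphi(x)$ be the image under $f$ of the constant function with value $x$. Then $\varphi$ is a continuous reduction of $E$ to itself. Let $c$ be the image under $f$ of a function taking two inequivalent values. No value of $\varphi$ is equivalent to $c$.

List $\Gamma\smallsetminus\{1\}$ without repetition as $(\gamma_n)_{n\in\omega}$. Send a sequence $(x_n)_n$ to the point $y$ with $y(1)=c$ and $y(\gamma_n)=\varphi(x_n)$. If $y,y'$ are two such points and $\gamma y\mathrel{E^\Gamma}y'$, then $y'(\gamma)\mathrel{E}c$, so $\gamma=1$. Hence $E^\omega\leq_c E\J\leq_c E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{continuous}]
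Suppose that $\Gamma$ has an infinite strictly descending chain of subgroups, that $E$ has at least two classes, and that $E\J\leq_c E$. By Lemma~\ref{absorb} we also have $(E^\omega)\J\leq_c E$. Induction using Lemmas \ref{successor} and \ref{limit} shows that, for each $\alpha<\omega_1$, some pair for $E$ codes $\bS^0_\alpha$. So every Borel subset of $2^\omega$ is a continuous preimage of an $E$-class. Since $E$ is Borel, this bounds the ranks of all Borel subsets of $2^\omega$, which is impossible.

For the converse we recall the argument for Theorem~\ref{known}(2), noting that its reductions are continuous. Suppose that $\Gamma$ has no such chain. Let $F=E^{(\omega)}$, where $E$ has at least two classes. On the domain of $F^\Gamma$, let $x\mathrel{S_k}y$ mean that $x(g)(n)\mathrel{E^{(n)}}y(g)(n)$ for all $g\in\Gamma$ and $n\leq k$.

Suppose that the sets $\{\gamma:\gamma x\mathrel{S_k}y\}$ are all nonempty. They form a decreasing sequence of cosets of the decreasing subgroups $\{\gamma:\gamma x\mathrel{S_k}x\}$, so they are eventually constant. Therefore $F\J=\bigcap_k(S_k\vee\Gamma)$. Moreover,
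\[ S_k\vee\Gamma\ \leq_c\ \Bigl(\prod_{n\leq k}E^{(n)}\Bigr)\J\ \leq_c\ E^{(k+1)}. \]
Using the $k$th of these reductions on coordinate $k+1$, and a constant on coordinate $0$, gives $F\J\leq_c F$.
\end{proof}

\section{Normal chains in narrow groups}\label{sec:groups}

This section contains all the group theory needed for Theorem~\ref{main}. Subgroups of narrow groups are narrow. Narrow groups are torsion, because $\Z$ fails (N1).

We write $\Gamma\wr\Z_m=\Gamma^m\rtimes\Z_m$, where $\Z_m$ permutes the coordinates cyclically.

\begin{lem}\label{wreath}
If $\Gamma$ is narrow, then so is $\Gamma\wr\Z_m$.
\end{lem}

\begin{proof}
For (N1), let $A\leq\Gamma\wr\Z_m$ be finitely generated, and let $N_0\supseteq N_1\supseteq\cdots$ be normal subgroups of $A$. The subgroup $L_0=A\cap\Gamma^m$ has finite index in $A$, so it is finitely generated. For $i<m$, let $\pi_i\colon L_0\to\Gamma$ be the $i$th projection, and put $L_{i+1}=L_i\cap\ker\pi_i$.

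The group $N_n\cap L_i$ is normal in $L_0$. So $\pi_i(N_n\cap L_i)$ is normal in $\pi_i(L_0)$, which is a finitely generated subgroup of $\Gamma$. Hence $\pi_i(N_n\cap L_i)$ is eventually constant in $n$. The image of $N_n$ in the finite group $A/L_0$ is also eventually constant. Two nested subgroups are equal if they induce the same subgroup in every factor of the series $A\supseteq L_0\supseteq\dots\supseteq L_m=1$. So $(N_n)_n$ is eventually constant.

For (N2), it is enough to see that this property passes to extensions. Let $H$ be normal in $G$, and let $\theta$ map a subgroup $A\leq G$ onto $\Z_p^{<\omega}$. If $\theta(A\cap H)$ is infinite, then it is a section of $H$ isomorphic to $\Z_p^{<\omega}$. If it is finite, then $\Z_p^{<\omega}/\theta(A\cap H)$ is a section of $G/H$ isomorphic to $\Z_p^{<\omega}$.
\end{proof}

A descending chain of normal subgroups of a narrow group need not stabilize. The next lemma is our substitute for stabilization.

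\begin{lem}\label{compact}
Let $N$ be narrow, let $\chi\colon N\to\Z_m$ be a homomorphism, and let $N_0\supseteq N_1\supseteq\cdots$ be normal subgroups of $N$. If $\chi(N_n)=\Z_m$ for all $n$, then $\chi(\bigcap_n N_n)=\Z_m$.
\end{lem}

\begin{proof}
Put $L=\bigcap_nN_n$ and suppose that $\chi(L)\neq\Z_m$. Then $\Z_m/\chi(L)$ maps onto some $\Z_p$. So there is a homomorphism $\psi\colon N\to\Z_p$ which vanishes on $L$ and maps every $N_n$ onto $\Z_p$.

We choose numbers $0=n_0<n_1<\cdots$ and elements $g_k$ recursively. Given $n_k$, pick $g_k\in N_{n_k}$ with $\psi(g_k)=1$, and let $A_k$ be generated by $g_0,\dots,g_k$. By (N1), the normal subgroups $A_k\cap N_n$ of $A_k$ are eventually equal to $A_k\cap L$. Choose $n_{k+1}>n_k$ with $A_k\cap N_{n_{k+1}}\subseteq L$.

Let $A=\bigcup_kA_k$ and $M_k=A\cap N_{n_{k+1}}$. The subgroup $M_k$ is normal in $A$ and contains $g_i$ for every $i>k$. Hence $A=A_kM_k$, and
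\[ A/M_k\cong A_k/(A_k\cap M_k). \]
Since $\psi$ vanishes on $A_k\cap M_k$, its restriction to $A_k$ induces a homomorphism $\psi_k\colon A\to\Z_p$. It satisfies $\psi_k(g_i)=1$ for $i\leq k$ and $\psi_k(g_i)=0$ for $i>k$.

Put $\psi_{-1}=0$. The homomorphism $a\mapsto(\psi_k(a)-\psi_{k-1}(a))_{k\in\omega}$ sends $g_i$ to the $i$th unit vector. So it maps $A$ onto $\Z_p^{<\omega}$, contrary to (N2).
\end{proof}

\section{Tests for symmetry survive the jump}\label{sec:tests}

In this section we fix a narrow group $\Gamma$ and an equivalence relation $E$ with at least two classes, and we put
\[ F=E^{(\omega)}. \]
Equality on $2^\omega$ reduces to $E^\omega$, so it belongs to $\fin{E}$. For any space $X$, let $\sigma$ denote the rotation $(x_0,\dots,x_{m-1})\mapsto(x_1,\dots,x_{m-1},x_0)$ of $X^m$.

We want to tell whether a tuple of classes is fixed by $\sigma$, using an invariant no more complicated than $F$. The invariant is allowed to forget everything else about the tuple.

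\begin{defn}
Let $R$ be an equivalence relation on $X$. An \emph{$m$-test} for $R$ is an equivalence relation $P$ on $X^m$ such that
\begin{enumerate}
\item $P\leq_B F$;
\item $R^m\subseteq P$;
\item for every $\bar x\in X^m$, if $\bar x\mathrel{P}\sigma\bar x$ then $\bar x\mathrel{R^m}\sigma\bar x$.
\end{enumerate}
We call $R$ \emph{testable} if it has an $m$-test for every $m\geq 1$.
\end{defn}

\begin{lem}\label{basic}
The relation $F$ is testable, and countable products of testable relations are testable.
\end{lem}

\begin{proof}
By Lemma~\ref{closure}(3), $F^m$ is an $m$-test for $F$. Suppose that $P_i$ is an $m$-test for $R_i$ on $X_i$. Identify $(\prod_iX_i)^m$ with $\prod_iX_i^m$, so that $\sigma$ acts on each factor separately. Then $\prod_iP_i$ is an $m$-test for $\prod_iR_i$, again by Lemma~\ref{closure}(3).
\end{proof}

One test deals with one symmetry. By giving each element of a torsion group its own column, we recover the whole stabilizer of a class.

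\begin{lem}\label{columns}
Let a torsion group $\Delta$ act on $Y$, and let $S$ be an invariant testable equivalence relation on $Y$. Then there are invariant equivalence relations $T_0\supseteq T_1\supseteq\cdots\supseteq S$, each $T_n$ in $\fin{E}$, such that $T=\bigcap_nT_n$ satisfies
\[ \delta y\mathrel{T}y\iff\delta y\mathrel{S}y\qquad(\delta\in\Delta,\ y\in Y). \]
\end{lem}

\begin{proof}
Let $\delta\in\Delta$ have order $d$, and put $t(y)=(y,\delta y,\dots,\delta^{d-1}y)$. Let $P_\delta$ be the pullback under $t$ of a $d$-test for $S$. Then $P_\delta\leq_B F$, and $S\subseteq P_\delta$ because $S$ is invariant. Since $t(\delta y)=\sigma t(y)$, the relation $\delta y\mathrel{P_\delta}y$ implies $\delta y\mathrel{S}y$.

By Lemma~\ref{closure}(2) and (3), we can write $\bigcap_\delta P_\delta=\bigcap_nV_n$, where $V_0\supseteq V_1\supseteq\cdots$ belong to $\fin{E}$. Define
\[ y\mathrel{T_n}z\iff(\forall\delta\in\Delta)\ \delta y\mathrel{V_n}\delta z. \]
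These relations are invariant and decreasing. They contain $S$, because $S$ is invariant and $S\subseteq V_n$. Also $T_n\leq_B V_n^\Delta$, so $T_n\in\fin{E}$. Finally $S\subseteq T\subseteq P_\delta$ for every $\delta$, which gives the stated equivalence.
\end{proof}

The next lemma is the main step. The stabilizers of the $T_n$-classes of a point form a descending chain, but Lemma~\ref{compact} applies only to chains of normal subgroups. We get around this by making the whole chain part of the invariant. That costs only one real, and it forces every apparent symmetry to normalize the chain.

\begin{lem}\label{jump}
If $R$ is testable, then so is $R\J$.
\end{lem}

\begin{proof}
Let $X$ be the domain of $R$ and fix $m\geq 1$. Put $Y=(X^\Gamma)^m$ and $S=(R^\Gamma)^m$. The group $\Delta=\Gamma\wr\Z_m$ acts on $Y$: the subgroup $W=\Gamma^m$ shifts the $m$ blocks separately, and the generator of $\Z_m$, which we also call $\sigma$, rotates them. The relation $S$ is $\Delta$-invariant, and
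\[ (R\J)^m=S\vee W. \]
Let $\chi\colon\Delta\to\Z_m$ be the homomorphism with kernel $W$ and $\chi(\sigma)=1$.

By Lemma~\ref{wreath}, $\Delta$ is narrow, hence torsion. By Lemma~\ref{basic}, $S$ is testable. Take $T_n$ and $T$ as in Lemma~\ref{columns}, and put
\[ K_n(y)=\{\delta\in\Delta:\delta y\mathrel{T_n}y\}. \]
Since the $T_n$ are invariant and decreasing, the following hold:
\begin{itemize}
\item $K_0(y)\supseteq K_1(y)\supseteq\cdots$ are subgroups of $\Delta$;
\item $K_n(y)$ depends only on the $T_n$-class of $y$;
\item $K_n(\delta y)=\delta K_n(y)\delta^{-1}$ for every $\delta\in\Delta$.
\end{itemize}
Define
\[ y\mathrel{U_n}z\iff y\mathrel{T_n}z\ \text{ and }\ K_j(y)=K_j(z)\text{ for all }j\in\omega. \]
The map $y\mapsto(K_j(y))_j\in(2^\Delta)^\omega$ is Borel. So $U_n$ is the intersection of $T_n$ with a relation that reduces to equality on $2^\omega$, and therefore $U_n\in\fin{E}$. By the second item above, $U_n$ contains $S$. By the third, $U_n$ is $\Delta$-invariant.

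We claim that
\[ P=\bigcap_n\,(U_n\vee W) \]
is an $m$-test for $R\J$. It contains $S\vee W$, and $P\leq_B F$ by Lemma~\ref{closure}(4) and (2). It remains to check condition (3).

Suppose that $y\mathrel{P}\sigma y$. For each $n$ there is $\delta_n\in W\sigma$ with $\delta_ny\mathrel{U_n}y$. Thus $\chi(\delta_n)=1$ and $\delta_n\in K_n(y)$. Moreover, for every $j$,
\[ \delta_nK_j(y)\delta_n^{-1}=K_j(\delta_ny)=K_j(y). \]
Let $N$ be the intersection of the normalizers in $\Delta$ of the groups $K_j(y)$, and put $N_n=N\cap K_n(y)$. The $N_n$ form a decreasing sequence of normal subgroups of the narrow group $N$. Since $\delta_n\in N_n$, we have $\chi(N_n)=\Z_m$.

Lemma~\ref{compact} now gives $\delta\in\bigcap_nK_n(y)$ with $\chi(\delta)=1$. Then $\delta y\mathrel{T}y$, and so $\delta y\mathrel{S}y$ by the choice of $T$. As $\delta\in W\sigma$, this says that $\sigma y\mathrel{(S\vee W)}y$, as required.
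\end{proof}

\section{Every narrow group has a Borel fixed point}\label{sec:fixed}

We now turn the tests into a reduction of equivalence relations. The following is a more precise form of Theorem~\ref{main}.

\begin{thm}\label{fixed}
Let $\Gamma$ be narrow, and let $E$ be a Borel equivalence relation with at least two classes. Put $F=E^{(\omega)}$ and $Q=F^{(\omega)}$. Then $Q$ is Borel, $E\leq_B Q$, and $Q\J\leq_B Q$.
\end{thm}

\begin{proof}
Countable products and $\Gamma$-jumps of Borel relations are Borel, and the first two assertions follow at once.

By Lemmas \ref{basic} and \ref{jump}, each $F^{(n)}$ is testable. Hence so are $Q$ and $S=Q^\Gamma$. Apply Lemma~\ref{columns} to $S$ and the shift action of the torsion group $\Gamma$. We obtain an invariant equivalence relation $T\supseteq S$ with $T\leq_B F$ such that
\begin{equation}\label{stab}
\gamma y\mathrel{T}y\implies\gamma y\mathrel{S}y.
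\end{equation}

Let $y\mathrel{S_k}z$ mean that $y(g)(n)\mathrel{F^{(n)}}z(g)(n)$ for all $g\in\Gamma$ and $n\leq k$. Each $S_k$ is invariant and belongs to $\fin{F}$, and $S=\bigcap_kS_k$. We claim that
\begin{equation}\label{decomp}
Q\J=S\vee\Gamma=\bigcap_k\bigl((T\cap S_k)\vee\Gamma\bigr).
\end{equation}

Since $S\subseteq T\cap S_k$, the left side is contained in the right. Conversely, suppose that for each $k$ there is $\gamma_k$ with $\gamma_ky\mathrel{(T\cap S_k)}z$. Then $\gamma_ky\mathrel{T}\gamma_0y$, so $\gamma_0^{-1}\gamma_ky\mathrel{T}y$. By \eqref{stab} and invariance, $\gamma_ky\mathrel{S}\gamma_0y$. Since $\gamma_ky\mathrel{S_k}z$, it follows that $\gamma_0y\mathrel{S_k}z$. This holds for every $k$, so $\gamma_0y\mathrel{S}z$. This proves \eqref{decomp}.

By Lemma~\ref{closure}(1) and (4), each $(T\cap S_k)\vee\Gamma$ belongs to $\fin{F}$. Lemma~\ref{closure}(2) and \eqref{decomp} give $Q\J\leq_B F^{(\omega)}=Q$.
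\end{proof}

\begin{cor}
Let $\Gamma$, $E$ and $Q$ be as in Theorem~\ref{fixed}. Every relation obtained from $E$ by a transfinite sequence of $\Gamma$-jumps and countable products is Borel reducible to $Q$.
\end{cor}

\begin{proof}
Use induction, with Theorem~\ref{fixed} for jumps and Lemma~\ref{closure}(3) for products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
If $\Z$ or some $\Z_p^{<\omega}$ is a section of $\Gamma$, then the jump is proper by Theorem~\ref{known}(1). Otherwise $\Gamma$ is torsion and satisfies (N2). By hypothesis it then satisfies (N1), so it is narrow, and Theorem~\ref{fixed} gives a fixed point.

For the last sentence of the theorem, recall that locally finite groups satisfy (N1). A torsion group is locally finite if it is elementary amenable \cite{Chou} or linear over a field \cite{Wehrfritz}.
\end{proof}

For abelian groups, the dividing line has appeared before in another setting. Call a Polish group \emph{tame} if all of its continuous actions on Polish spaces have Borel orbit equivalence relations. For a countable abelian group $\Gamma$, Solecki \cite{Solecki} proved that the Polish group $\Gamma^\omega$ is tame if and only if $\Gamma$ is torsion and each of its primary components is the direct sum of a finite group and finitely many quasicyclic groups.

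\begin{cor}
For a countable abelian group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item the $\Gamma$-jump is not proper;
\item $\Gamma$ is torsion and, for each prime $p$, has only finitely many elements of order $p$;
\item $\Gamma^\omega$ is tame.
\end{enumerate}
\end{cor}

\begin{proof}
It is standard that an abelian $p$-group has finitely many elements of order $p$ exactly when it has the form in Solecki's theorem, and that it then satisfies the descending chain condition on subgroups. So (2) and (3) are equivalent.

Assume (2). A section $\Z_p^{<\omega}$ of $\Gamma$ would be a section of its $p$-component, which the chain condition forbids. Since $\Gamma$ is locally finite, it is narrow, and (1) follows from Theorem~\ref{fixed}. If (2) fails, then $\Gamma$ contains $\Z$ or some $\Z_p^{<\omega}$, and (1) fails by Theorem~\ref{known}(1).
\end{proof}

Finally, the new fixed points require discontinuous reductions, whatever Polish topology is put on their domains.

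\begin{cor}
Let $\Gamma$ be a narrow group with an infinite strictly descending chain of subgroups, such as $\bigoplus_p\Z_p$ or $\Q/\Z$. Then the $\Gamma$-jump has fixed points, but no fixed point $Q$ satisfies $Q\J\leq_c Q$.
\end{cor}

\begin{proof}
This follows from Theorems \ref{fixed} and \ref{continuous}.
\end{proof}

\end{document}
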